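# Almost global existence for fully nonlinear Schrödinger equations on the circle without external parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola and Iandoli proved that small even solutions of reversible fully nonlinear Schrödinger equations on the circle exist for times $\varepsilon^{-N}$, provided the equation contains a convolution potential with $M\ge N$ generic parameters. We remove the potential. For gauge invariant nonlinearities with a nondegenerate cubic part, most data of size $\varepsilon$ have lifespan at least $\varepsilon^{-N}$, for every $N$. In the reversible Hamiltonian case the data need not be even. We also extend the original theorem, for all small even data, from $N\le M$ to $N$ of order $5^{M^2+2M}$.

## 1. Results

We study
$$iu_t+u_{xx}+f(u,u_x,u_{xx})=0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}$$
We write $u=\sum u_je^{ijx}$ and $\|u\|_s^2=\sum\langle j\rangle^{2s}|u_j|^2$. An integral without limits is the mean over $\mathbb T$, and $\Pi_{\le L}$, $\Pi_{>L}$, etc. are sharp cutoffs in $|j|$.

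### 1.1 Previous results

*With a potential.* Feola and Iandoli [FI2], following Berti and Delort [BD], add to (1) the Fourier multiplier with symbol $\sum_{i=1}^Mm_i\langle j\rangle^{-2i-1}$. Their $f$ is a polynomial vanishing to second order, with real coefficients, even in $u_x$, and with $\partial_{u_{xx}}f$ real. They prove that for almost every $\vec m\in[-\frac12,\frac12]^M$, every $N\le M$ and large $s$, even data of size $\varepsilon$ in $H^s$ give solutions of size $O(\varepsilon)$ for $|t|\le c\varepsilon^{-N}$. In [FI3] they treat quasilinear Hamiltonian equations, with the same potentials and without parity.

*Without external parameters.* Stability of most small solutions for times $\varepsilon^{-N}$, with $N$ arbitrary, is known for:

- the semilinear case $f=g(|u|^2)u$ (Bourgain [B], Bernier–Faou–Grébert [BFG]; see also [BC, LX1]);
- generalized KdV and Benjamin–Ono equations [BG], where the nonlinearity has lower order than the linear part;
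- the Kirchhoff equation [LX2], whose principal coefficient does not depend on $x$.

See the introduction of [BP] for a recent account. To my knowledge, no such result was known for (1) when $f$ depends on $u_{xx}$.

### 1.2 New results

Let $f\in C^\infty(\mathbb C^3;\mathbb C)$ in the real sense, with $f(z)=O(|z|^3)$ and cubic Taylor part $f_3$. We assume:

- **(G)** $f(e^{i\theta}z)=e^{i\theta}f(z)$ (gauge invariance);
- **(R)** $f(\bar z_0,-\bar z_1,\bar z_2)=\overline{f(z_0,z_1,z_2)}$ (reversibility);
- **(T)** $c(j):=f_3(1,ij,-j^2)\ne0$ for all $j\in\mathbb Z\setminus\{0\}$ (twist).

We work in either of two settings.

- **(E)** $f$ is even in $z_1$ and $\partial_{z_2}f$ is real. The phase space $\mathcal H^s$ consists of the even functions in $H^s$. Put $\mathbb I=\{0,1,\dots\}$, $e_0=1$, and $e_j=2\cos jx$ for $j\geq1$.
- **(H)** $f=\partial_x\big(F_{\bar z_1}(u,u_x)\big)-F_{\bar z_0}(u,u_x)$, with $F$ real, smooth and $O(|z|^4)$. Here $\mathcal H^s=H^s$, $\mathbb I=\mathbb Z$ and $e_j=e^{ijx}$.

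Conditions (E) and (R) together are the structural hypotheses of [FI2]. Examples are $f=|u|^2u_{xx}$ and $f=|u_{xx}|^2u_{xx}$ in setting (E), and $f=\pm|u|^2u+\kappa u\,\partial_x^2|u|^2$, $\kappa\in\mathbb R$, in setting (H).

**Theorem 1.** *Assume (G), (R), (T), and either (E) or (H). For every integer $N\ge1$ there are $m_0,s_0$ with the following property. For each $s\ge s_0$ there are $C,\varepsilon_0>0$ and closed sets $\mathcal G_\varepsilon\subset\{u\in\mathcal H^s:\|u\|_s\le\varepsilon\}$, $0<\varepsilon<\varepsilon_0$, such that:*

*(a) If $u^0\in\mathcal G_\varepsilon$, the solution of (1) with datum $u^0$ exists in $C^0\mathcal H^s\cap C^1\mathcal H^{s-2}$ for $|t|\le\varepsilon^{-N}$, and for these times*
$$\|u(t)\|_s\le C\varepsilon,\qquad \sup_j\big||u_j(t)|-|u^0_j|\big|\le\varepsilon^2 .$$

*(b) Let $\varphi=\sum_{j\in\mathbb I}\sigma_jg_je_j$, where $\sigma_j\ge0$, $\sum\langle j\rangle^{2s}\sigma_j^2<\infty$, and at least $m_0$ of the $\sigma_j$ are nonzero. Let the $g_j$ be independent complex random variables such that the $|g_j|^2$ have uniformly bounded densities and means. Then, for $\varepsilon$ small depending on the law of $\varphi$,*
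$$\mathbb P\big(\|\varphi\|_s\le1\ \text{ and }\ \varepsilon\varphi\notin\mathcal G_\varepsilon\big)\le\varepsilon^{1/100}.$$

*(c) Let $\mathcal S\subset\mathbb I$ be finite with $|\mathcal S|\ge m_0$. For Lebesgue almost every $\varphi\in\operatorname{span}\{e_j:j\in\mathcal S\}$ with $\|\varphi\|_s\le1$, we have $\varepsilon\varphi\in\mathcal G_\varepsilon$ for all sufficiently small $\varepsilon$.*

Part (b) imposes no lower bound on the tail of $(\sigma_j)$. For instance, let the $g_j$ be standard Gaussians and let $(\sigma_j)$ be any rapidly decreasing sequence with infinite support. Then, **for every $N$**, the lifespan of the datum $\varepsilon\varphi$ exceeds $\varepsilon^{-N}$ with probability tending to $1$. To see this, apply the theorem with $N+1$, $\varphi/R$ and $R\varepsilon$, and then let $R\to\infty$.

Like the earlier results without parameters, Theorem 1 concerns most data rather than all data. Some restriction on the nonlinearities of [FI2] is also unavoidable once the potential is removed. For $f=|u|^2$, the quantity $m=\operatorname{Im}\int u$ satisfies $\dot m\ge m^2$, so no solution exists on the whole interval $|t|\le1/|m(0)|$.

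The second result keeps all the other hypotheses and all the conclusions of [FI2].

**Theorem 2.** *Theorem 1.1 of [FI2], recalled in §1.1, holds with the condition $N\le M$ replaced by*
$$N<K_M:=125^M\prod_{i=1}^{M-1}(25^i-1).$$

Here $K_1=125$, $K_2=375000$, and $K_M\ge0.95\cdot5^{M^2+2M}$.

### 1.3 Method

Using the actions as parameters goes back to [KP, B]. The use of the quintic frequency correction and of its poles comes from [BFG]. The use of reversibility to cancel resonant terms in modified energies comes from [FG, BD]. Section 5 is a WKB version of the reduction to constant coefficients in [BBM, BD, FI2].

The main new step replaces the iterative rational normal form by a weighted Neumann series (Lemma 5), based on the ultrametric inequality (5). It shows that functions which are odd under time reversal have small integrals along the flow. This controls both the low actions and the growth rates of all high frequencies.

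The only external result used for Theorem 1 is local well-posedness [FI1, Theorems 1.1 and 1.2]. It states that in both settings, for large $s$, small data in $\mathcal H^s$ have a unique solution in $C^0\mathcal H^s\cap C^1\mathcal H^{s-2}$, for a time depending only on their norm.

## 2. The nonlinear frequencies

Fix $N$ and put
$$r=N+5,\quad K=560r^2,\quad m_0=6K+13,\quad \gamma=\varepsilon^{1/40},\quad J=\varepsilon^{-\delta},\quad \mathbb I_J=\{j\in\mathbb I:|j|\le J\}.$$
We write $A\preceq B$ if $A\le CJ^{C'}B$, where $C$ is independent of $\varepsilon$, $u^0$ and $t$, and **$C'$ depends only on $N$**, not on $s$ or $\delta$. Only finitely many exponents $C'$ occur. We fix $\delta=\delta(N)>0$ with $C'\delta\le1/800$ for all of them. Thus $A\preceq B$ implies $A\le C\gamma^{-1/20}B$. The parameter $\varepsilon$ is always chosen last and small.

Write (1) as $u_t=X(u)$. Let $Su(x)=\overline{u(-x)}$, so that $(Su)_j=\bar u_j$. By (R), $X\circ S=-SX$.

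Call a map *admissible* if it is a finite sum of maps
$$u\mapsto\sum_je^{ijx}\sum_{j_1-j_2+\dots+j_p=j}m(j_1,\dots,j_p)\,u_{j_1}\bar u_{j_2}\cdots u_{j_p},\qquad p\text{ odd},$$
with symbols $m$ of polynomial growth. This class is closed under substitution. A symbol bounded by $C\prod\langle j_i\rangle^d$ gives a bounded polynomial map $H^{t+d}\to H^t$ for $t\ge1$.

The Taylor terms $X_1,X_3,\dots$ of $X$ are admissible. Their symbols are $i$ times real polynomials of degree at most two in each variable. Let $iq(j_1,j_2,j_3)$ be the symbol of $X_3$, symmetrized in $j_1,j_3$. Then $c(j)=q(j,j,j)$. For $j=j_1-j_2+j_3$,
$$j^2-j_1^2+j_2^2-j_3^2=2(j_1-j_2)(j_3-j_2). \tag{2}$$
Let $Z$ be the part of $X_3$ on which (2) vanishes:
$$Z(u)_j=i\Big(2\sum_lq(j,l,l)|u_l|^2-c(j)|u_j|^2\Big)u_j.$$
Let $B$ be the cubic map with symbol $-q/[2(j_1-j_2)(j_3-j_2)]$ where (2) is nonzero, and symbol $0$ elsewhere. Define the formal series $\tilde X$ by
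$$(1+dB(u))X(u)=\tilde X(u+B(u)).$$
Its terms are admissible and have the symmetries of $X$. By (2),
$$\tilde X_1=X_1,\qquad\tilde X_3=Z,\qquad\tilde X_5=X_5+dB[X_3]-dZ[B].$$

Restrict and project $\tilde X$ to the span of the $e_j$, $j\in\mathbb I_J$, with coordinates $y_j$. The *weight* of a monomial $y^a\bar y^b$ in the $j$-th component is $a-b-\mathbf 1_j$. All weights lie in the lattice
$$\mathcal Z=\Big\{k\in\mathbb Z^{\mathbb I_J}:\ \sum k_j=0,\ \text{ and in setting (H) also }\sum jk_j=0\Big\}.$$
Call $k\in\mathcal Z$ *resonant* if $\sum j^2k_j=0$, and write $|k|=\sum|k_j|$. The weight zero part of $\tilde X_1+\tilde X_3+\tilde X_5$ has the form $\dot y_j=i\omega_j(I)y_j$, where $I_l=|y_l|^2$ and $\omega_j$ is a real polynomial of degree at most two. Put $\Omega_k=\sum k_j\omega_j$.

**Lemma 3.** *Let $k$ be resonant, with $0<|k|\le K$.*

*(i) $\sum_{j\ne0}|k_j|\ge3$.*

*(ii) $\Omega_k(I)=-\sum_jk_jc(j)I_j+Q_k(I)$, where $Q_k$ is a quadratic form whose coefficients have modulus $\preceq1$.*

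*(iii) Every set of $m_0$ elements of $\mathbb I_J$ contains an $l$ for which the coefficient of $I_l^2$ in $Q_k$ has modulus at least $C^{-1}J^{-8K-12}$.*

*Proof.* (i) The sum cannot be $0$, since $\sum k_j=0$ and $k\neq0$. It cannot be $1$, since $\sum j^2k_j=0$. If it is $2$, then $k$ equals $\mathbf 1_j-\mathbf 1_{-j}$ away from the origin, for some $j\neq0$. This is impossible in (E), and it violates $\sum jk_j=0$ in (H).

(ii) The sum $\sum_{|l|\le J}q(j,l,l)I_l$ is a polynomial of degree at most two in $j$. In (E) we have $I_{-l}=I_l$, and this polynomial is even. In both settings its pairing with $k$ vanishes. The bound on $Q_k$ holds because $\tilde X_5$ is admissible.

(iii) Let $\beta(j,l)$ be the coefficient of $I_l^2$ in $\omega_j$, for $l\notin\{0,j,j/2\}$. In (E), these exclusions ensure that for $j\ne0$ no monomial containing $u_{-j}$ contributes.

The term $X_5$ contributes a polynomial $P_0(j,l)$ of degree at most $10$. The terms $dB[Z]$ and $dZ[B]$ have only nonresonant weights, so they contribute nothing. In $dB[X_3-Z]$ the factor $u_j$ must belong to the inner cubic term, since otherwise (2) vanishes for the outer one.

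In (H) the two outer factors must then be $u_lu_l$, which gives
$$\beta(j,l)=P_0(j,l)+\frac{q(l,2l-j,l)\,q(l,j,l)}{2(j-l)^2}.$$
In (E) they are $u_mu_m$, $u_mu_{-m}$ or $\bar u_mu_{-m}$ with $m=\pm l$, which gives
$$\begin{aligned}\beta(j,l)=P_0(j,l)+\sum_{m=\pm l}\Big[&\frac{q(m,2m-j,m)q(m,j,m)}{2(j-m)^2}+\frac{q(m,-j,-m)q(m,j,-m)}{j^2-m^2}\\&+\frac{q(j+2m,m,-m)q(j,-m,m)}{m(j+m)}\Big].\end{aligned}$$
In both cases the right side is a rational function of $l$. For $j\neq0$ it has a double pole at $l=j$, with leading coefficient $c(j)^2/2$.

Let $R(l)=\prod(l-j)^2$ in (H) and $R(l)=l\prod(l^2-j^2)^2$ in (E), with products over $j\in\operatorname{supp}k$. Then $p(l)=R(l)\sum_jk_j\beta(j,l)$ is a polynomial of degree at most $4K+11$.

Choose $j_*\in\operatorname{supp}k\setminus\{0\}$. The value $p(j_*)$ is a nonzero integer multiple of $c(j_*)^2/2$. Since $c$ is a polynomial, (T) gives $|p(j_*)|\ge C^{-1}$. At least $4K+12$ of the given indices avoid $0$, $j$ and $j/2$ for all $j\in\operatorname{supp}k$. Lagrange interpolation at these integers shows that $|p(l)|\ge C^{-1}J^{-4K-11}$ for one of them. Finally, $|R(l)|\le CJ^{4K+1}$. ∎

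## 3. The good set

For $\|u^0\|_s\le\varepsilon$ put $I^0_j=|u_j^0|^2$. For $k\in\mathcal Z$ define
$$\Delta_k=\begin{cases}\varepsilon^4+\max\{I_j^0:k_jc(j)\ne0\},&k\text{ resonant},\\1,&\text{otherwise},\end{cases} \tag{3}$$
with $\Delta_0=\varepsilon^4$. Let $\mathcal G_\varepsilon$ be the set of $u^0\in\mathcal H^s$ with $\|u^0\|_s\le\varepsilon$ such that
$$|\Omega_k(I^0)|\ge\gamma\Delta_k\quad\text{for all resonant }k\text{ with }0<|k|\le K. \tag{4}$$
From (3) we have $\varepsilon^4\le\Delta_k\le1$ and
$$\Delta_{k-k'}\le\max(\Delta_k,\Delta_{k'}),\qquad\text{hence}\qquad\varepsilon^4\Delta_{k-k'}\le\Delta_k\Delta_{k'}. \tag{5}$$

**Proof of Theorem 1(b).** Here constants may depend on the law of $\varphi$. Write $\Xi_j=|g_j|^2$, so that $I_j^0=\varepsilon^2\sigma_j^2\Xi_j$. If (4) fails for $k$, then either $|\Omega_k|<2\gamma\varepsilon^4$, or $|\Omega_k|<2\gamma I^0_j$ for some $j$ with $k_jc(j)\ne0$.

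For the first event, fix $m_0$ indices with $\sigma_l\ne0$. By Lemma 3(iii), for one of them $\varepsilon^{-4}\Omega_k$ is a quadratic polynomial in $\Xi_l$ whose leading coefficient has modulus at least $C^{-1}J^{-8K-12}$. A quadratic polynomial with leading coefficient $a$ has modulus less than $t$ on a set of measure at most $C(t/|a|)^{1/2}$. So this event has probability $\preceq\gamma^{1/2}$.

For the second event, we may assume $\sigma_j\ne0$. Discard the event $\Xi_j>\gamma^{-1/2}$, which has probability $O(\gamma^{1/2})$, and fix the variables other than $\Xi_j$. On the interval where $\|\varphi\|_s\le1$, Lemma 3(ii) gives $|\partial\Omega_k/\partial\Xi_j|\ge C^{-1}\varepsilon^2\sigma_j^2$. The event requires $|\Omega_k|<2\gamma^{1/2}\varepsilon^2\sigma_j^2$, so it has probability $O(\gamma^{1/2})$.

The number of pairs $(k,j)$ is $\preceq1$. The total probability is therefore at most $C\gamma^{9/20}\le\varepsilon^{1/100}$. ∎

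**Proof of Theorem 1(c).** Take $\varphi=\sum_{j\in\mathcal S}g_je_j$ with standard Gaussians $g_j$. Its law is equivalent to Lebesgue measure.

Suppose $k_jc(j)\ne0$ for some $j\in\mathcal S$. Then the linear part of $\varepsilon^{-2}\Omega_k$ is one of finitely many nonzero linear forms in $\Xi$. Almost surely none of these vanishes, so (4) holds for all such $k$ when $\varepsilon$ is small.

For the other $k$, condition (4) reads $|Q_k(\Xi)|\ge\gamma$, and $Q_k(\Xi)$ does not depend on $\varepsilon$. Apply the first estimate above to $Q_k$, and use the Borel–Cantelli lemma. Almost surely, for all large $n$, these conditions hold at $\varepsilon=2^{-n}$ with $2\gamma$ in place of $\gamma$. They then hold for $2^{-n}\le\varepsilon\le2^{1-n}$, because there $J$ is smaller and $\gamma$ is at most twice as large. ∎

## 4. Low frequencies

For $j\in\mathbb I_J$ put
$$w_j=\big\langle\min(|j|,\sqrt J)\big\rangle^s,\qquad\rho_j=\min(\gamma^{10},\gamma^2\varepsilon w_j)\ge\gamma^2\varepsilon .$$
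An *odd functional on $H^d$*, where $d\geq1$, is a smooth real function $G$ defined near $0\in H^d$ that is invariant under translations and gauge rotations and satisfies $G\circ S=-G$.

**Proposition 4.** *Fix $C_0\geq1$ and an odd functional $G$ on $H^d$. Let $s$ be large in terms of $N,d$, and let $\varepsilon$ be small. Suppose that $u$ solves (1) on $[0,T]$, with $T\le\varepsilon^{-N}$, $u(0)=u^0\in\mathcal G_\varepsilon$ and $\|u(t)\|_s\le C_0\varepsilon$. Then for $t\in[0,T]$,*
$$w_j\big||u_j(t)|-|u_j^0|\big|\le\varepsilon\rho_j\quad(j\in\mathbb I_J),\qquad\Big|\int_0^tG(u(t'))\,dt'\Big|\le1 .$$

### Step 1. A finite-dimensional system

Put $y=u+B(u)$. A superscript $\le r$ denotes truncation at degree $r$. Let $\Psi$ be the formal inverse of $\mathrm{id}+B$, truncated at degree $r$. The maps
$$(1+dB)X^{\le r}-\tilde X^{\le r}\circ(\mathrm{id}+B),\qquad\Psi\circ(\mathrm{id}+B)-\mathrm{id}$$
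are admissible and contain only terms of degree greater than $r$. Also, $\|X(u)-X^{\le r}(u)\|_{s-2}\le C\varepsilon^{r+1}$. Hence, for some $d_0=d_0(N)$, we have in $H^{s-d_0}$
$$y=u+O(\varepsilon^3),\qquad\dot y=\tilde X^{\le r}(y)+O(\varepsilon^{r+1}),\qquad u=\Psi(y)+O(\varepsilon^{r+1}). \tag{6}$$
We take $d_0$ larger than the loss of derivatives of $\tilde X^{\le r}$ and $\Psi$.

Replacing $y$ by $\Pi_{\le J}y$ changes $\tilde X^{\le r}(y)$ by $O(\varepsilon J^{1+2d_0-s})$ in $H^1$. Moreover, $w_j\le CJ^{s/2}$ and $w_j\le CJ^{d_0}\langle j\rangle^{s-d_0}$. So if $\delta(s/2-1-2d_0)\ge r$, the variables $z_j=w_jy_j/\varepsilon$, $j\in\mathbb I_J$, satisfy
$$\dot z=V(z)+e(t),\qquad|e|\preceq\varepsilon^r .$$
Here $V$ is the rescaled truncation of $\tilde X^{\le r}$, and $|\cdot|$ is the sup norm. Put $z_j^0=w_ju_j^0/\varepsilon$, so that $|z^0|\le1$.

In each monomial we have $|j|\le r\max_i|j_i|$, and therefore
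$$w_j\le C\max_iw_{j_i}. \tag{7}$$
Thus the terms of degree $p$ in $V$ have coefficients of modulus $\preceq\varepsilon^{p-1}$.

### Step 2. Complex domains and divisors

Treat $z_j$ and $\bar z_j$ as independent variables $z_j^+,z_j^-$. Then $S$ exchanges $z^+$ and $z^-$, and $I_j=\varepsilon^2w_j^{-2}z_j^+z_j^-$. A point is *real* if $z^-=\overline{z^+}$. Let $(R_\theta z)_j^\pm=e^{\pm i\theta_j}z_j^\pm$, and let $\Theta_j$ be the vector field generating the $j$-th rotation.

A function $F$ has weight $k$ if $F\circ R_\theta=e^{ik\cdot\theta}F$. A vector field $W$ has weight $k$ if $W\circ R_\theta=e^{ik\cdot\theta}R_\theta W$. This agrees with §2. An object has *order at most $n$* if it is a sum of holomorphic components with weights $k\in\mathcal Z$, $|k|\le n$. These components, denoted by a subscript $k$, are averages over $\theta$. On rotation invariant sets they are therefore bounded by the supremum of the whole object.

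We have
$$V=D+W+V',\qquad D=\sum_j\omega_j\Theta_j,$$
where $W$ collects the quintic terms of nonzero weight and $V'$ collects the terms of degree at least seven. For $|z|\le3$,
$$|W|+|dW|\preceq\varepsilon^4,\qquad|V'|\preceq\varepsilon^6,\qquad|d\omega_j|+|d^2D|\preceq\varepsilon^2 .$$

Let $\mathcal U_\tau$ be the union of the open polydiscs centred at the points $R_\theta z^0$, with radius $\tau\rho_j$ in the variables $z_j^\pm$. Define $\mathcal V_\tau\supset\mathcal U_\tau$ in the same way, with all radii equal to $\tau\gamma^{10}$. These sets are connected and invariant under $R_\theta$ and $S$. A real point belongs to $\mathcal U_\tau$ exactly when $\big||z_j|-|z_j^0|\big|<\tau\rho_j$ for all $j$.

We claim that, for $0<|k|\le K$,
$$|\Omega_k|\ge\tfrac12\gamma\Delta_k\quad\text{on }\mathcal U_1,\quad\text{and also on }\mathcal V_3\text{ if }\Delta_k\ge\varepsilon^2\gamma^8. \tag{8}$$
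For nonresonant $k$ we simply have $|\Omega_k|\ge1/2$. Let $k$ be resonant. On $\mathcal U_1$,
$$|I_j-I_j^0|\le\gamma^2\varepsilon^2(2|u_j^0|+\varepsilon^2)\le2\gamma^2(I_j^0+\varepsilon^4),$$
so Lemma 3(ii) gives $|\Omega_k-\Omega_k(I^0)|\preceq\gamma^2\Delta_k$. On $\mathcal V_3$ the same difference is $\preceq\varepsilon^2\gamma^{10}$. Now (8) follows from (4).

### Step 3. One change of variables

Split $W=W'+W''$, where $W'$ contains the components with $\Delta_k\ge\varepsilon^2\gamma^8$. On $\mathcal V_3$ define
$$Y=\sum_k\Big(\frac{W'_k}{i\Omega_k}+\frac{\sum_j(d\omega_j\,W'_k)\,\Theta_j}{(i\Omega_k)^2}\Big).$$
For a field $Y_k$ of weight $k$,
$$dY_k\,D-dD\,Y_k=i\Omega_kY_k-\sum_j(d\omega_jY_k)\Theta_j.$$
Since $d\omega_j\Theta_l=0$, it follows that $dY\,D-dD\,Y=W'$.

The field $Y$ has order at most $6$. It is real at real points, because $W$ is and the splitting is symmetric under $k\mapsto-k$. It commutes with $S$, because $W_k\circ S=-SW_{-k}$ and $\Theta_j\circ S=-S\Theta_j$. By (8) and Cauchy's estimate,
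$$|Y|\preceq\varepsilon^2\gamma^{-18}\ \text{ on }\mathcal V_3,\qquad|dY|\preceq\varepsilon^2\gamma^{-28}=\varepsilon\gamma^{12}\ \text{ on }\mathcal V_2 .$$

Put $E=V\circ(\mathrm{id}+Y)-(1+dY)(D+W'')$. By the identity satisfied by $Y$,
$$E(\zeta)=\big[D(\zeta+Y)-D(\zeta)-dD\,Y\big]+\big[W(\zeta+Y)-W(\zeta)\big]+V'(\zeta+Y)-dY\,W''.$$
Hence $|E|\preceq\varepsilon^6\gamma^{-36}$ on $\mathcal V_2$. Define
$$P=W''+\sum_{n=0}^r(-dY)^nE.$$
Then $P\circ S=-SP$, and $P$ has order at most $14r$.

For real $z\in\mathcal U_{1/4}$, the contraction principle gives a real solution $\zeta$ of $z=\zeta+Y(\zeta)$. It is smooth in $z$ and lies in $\mathcal U_{1/3}$. As long as $z(t)\in\mathcal U_{1/4}$, we obtain
$$\dot\zeta=(D+P)(\zeta)+e'(t),\qquad|e'|\preceq\varepsilon^r,\qquad|\zeta_j-z_j|+|z_j-w_ju_j/\varepsilon|\preceq\gamma^{20}\rho_j. \tag{9}$$

The key estimate is
$$|(P_k)^\pm_j|\preceq\gamma^2\varepsilon^2\Delta_k^{1/2}\rho_j\quad\text{on }\mathcal U_1. \tag{10}$$
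For $P-W''$ it holds because $\varepsilon^6\gamma^{-36}=\gamma^2\varepsilon^4\cdot\gamma^2\varepsilon$.

A monomial in $(W''_k)_j^\pm$ has a nonzero resonant weight. Its modulus is $\preceq\varepsilon^{-1}w_j\prod_{i=1}^5|y^\pm_{j_i}|$, where $y_l^\pm=\varepsilon z_l^\pm/w_l$. Every factor satisfies $|y_l^\pm|\le2\varepsilon/w_l$. By Lemma 3(i), at least two of the five factors have an index $l\ne0$ with $k_l\ne0$. By (T) and (3), these two satisfy
$$|y_l^\pm|\le|u_l^0|+\gamma^2\varepsilon^2\le2\Delta_k^{1/2}.$$
There are two cases.

- If $\rho_j=\gamma^2\varepsilon w_j$, the monomial is $\preceq w_j\varepsilon^2\Delta_k=\gamma^{-2}\varepsilon\Delta_k\rho_j$. This gives (10), since $\Delta_k^{1/2}<\varepsilon\gamma^4$.
- If $\rho_j=\gamma^{10}$, use (7) and the factor of largest index to absorb $\varepsilon^{-1}w_j$. At least one of the two special factors remains. So the monomial is $\preceq\varepsilon^3\Delta_k^{1/2}=\gamma^{30}\varepsilon^2\Delta_k^{1/2}\rho_j$.

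This proves (10).

### Step 4. Odd functions are almost time derivatives

For a function $H$ of finite order, put $[H]_\tau=\max_k\Delta_k^{-1/2}\sup_{\mathcal U_\tau}|H_k|$.

**Lemma 5.** *Let $H$ be bounded and of order at most $14r$ on $\mathcal U_1$, with $H\circ S=-H$. If $t\le T$ and $z\in\mathcal U_{1/4}$ on $[0,t]$, then*
$$\Big|\int_0^tH(\zeta(t'))\,dt'\Big|\preceq\gamma^{-1}\varepsilon^{-2}[H]_1 .$$

*Proof.* We first describe one step, for an odd $H$ of order at most $K$ on $\mathcal U_\tau$, with $\frac12<\tau\le1$.

The component $H_0$ is odd and rotation invariant. For real $z$, the point $Sz$ lies in the rotation orbit of $z$. So $H_0$ vanishes at real points, and hence everywhere. By (8) we may define $F=\sum_{k\ne0}H_k/(i\Omega_k)$. Then
$$dF\,D=H,\qquad F\circ S=F,\qquad|F_k|\le2\gamma^{-1}\Delta_k^{-1/2}[H]_\tau .$$
Thus $H=dF(D+P)+H'$, where $H'=-dF\,P$ is again odd. On $\mathcal U_{\tau-1/(80r)}$, Cauchy's estimate together with (10) and (5) gives
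$$|dF_{k'}P_{k-k'}|\preceq\gamma\,\varepsilon^2\Delta_{k-k'}^{1/2}\Delta_{k'}^{-1/2}[H]_\tau\le\gamma\,\Delta_k^{1/2}[H]_\tau .$$
Summing over $k'$, we get $[H']_{\tau-1/(80r)}\preceq\gamma[H]_\tau$.

Perform this step $40r$ times. Each step raises the order by at most $14r$, so only divisors with $|k|\le560r^2=K$ are used. Since $\gamma^{40}=\varepsilon$, we obtain on $\mathcal U_{1/2}$
$$H=d\mathcal F(D+P)+H^\sharp,\qquad|\mathcal F|\preceq\gamma^{-1}\varepsilon^{-2}[H]_1,\qquad|H^\sharp|\preceq\varepsilon^r[H]_1 .$$
On $\mathcal U_{1/3}$ we have $|d\mathcal F|\preceq(\gamma^2\varepsilon)^{-1}\sup_{\mathcal U_{1/2}}|\mathcal F|$. Integrate along (9) and use $t\varepsilon^r\le\varepsilon^5$. ∎

### Step 5. Proof of Proposition 4

At $t=0$ we have $|z-z^0|\preceq\varepsilon^2$, so $z(0)\in\mathcal U_{1/4}$. Let $A_j=\zeta_j^+\zeta_j^-$. Then $dA_j\,D=0$, and $H=dA_j\,P$ is odd. By (10),
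$$[H]_1\preceq\gamma^2\varepsilon^2\rho_j(|z_j^0|+\rho_j).$$
As long as $z\in\mathcal U_{1/4}$, Lemma 5 and (9) give
$$\big||\zeta_j(t)|^2-|z_j^0|^2\big|\preceq\gamma\rho_j(|z_j^0|+\rho_j).$$
Considering separately the cases $|z^0_j|\ge\rho_j$ and $|z_j^0|<\rho_j$, we deduce that $\big||\zeta_j|-|z_j^0|\big|\preceq\gamma^{1/2}\rho_j$. By (9) and continuity, $z$ stays in $\mathcal U_{1/4}$ on $[0,T]$, and the first assertion follows.

For the second assertion, let $\tilde G$ be the Taylor polynomial of degree $r$ of the odd functional $G\circ\Psi$ on $H^{d+d_0}$. For large $s$, (6) gives
$$G(u)=\tilde G(\Pi_{\le J}y)+O(\varepsilon^{r+1}).$$
Since $w_j\ge C^{-1}\langle j\rangle^{s/2}$, we also have $\|\Pi_{\le J}y\|_{d+d_0}\le C\varepsilon|z|$. As a function of $z$, the part of $\tilde G$ of degree $p$ is therefore $O(\varepsilon^p)$ for $|z|\le3$. In particular, no power of $J$ depending on $d$ is lost.

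By gauge invariance, $\tilde G$ has only terms of even degree. By translation invariance and (2), its quadratic monomials and its resonant quartic monomials are products of actions. Such monomials are $S$-even, as are constants, so their coefficients vanish. Thus $\tilde G$ starts at degree four, and all its quartic weights have $\Delta_k=1$.

The function $H=\tilde G\circ(\mathrm{id}+Y)$ is odd and has order at most $7r$. It differs from the quartic part of $\tilde G$ by $\preceq\varepsilon^6\gamma^{-18}$, so $[H]_1\preceq\varepsilon^4\gamma^{-18}$. By Lemma 5, $\big|\int_0^tG(u)\,dt'\big|\preceq\varepsilon^2\gamma^{-19}$, which proves the assertion. ∎

## 5. High frequencies

This section uses no nonresonance condition.

**Proposition 6.** *For every integer $M\ge2$ there are $d$ and odd functionals $G_2,\dots,G_M$ on $H^d$ with the following property. For each $s\ge d+2M+4$ there are $C_s,\epsilon_s>0$ such that, if $u$ solves (1) in $\mathcal H^s$ on $[0,T]$, $\Lambda_0\ge256$, $T\le\Lambda_0^M$, and*
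$$\|u(t)\|_s\le\epsilon_s,\qquad\Big|\int_0^tG_m(u)\,dt'\Big|\le1\qquad(0\le t\le T,\ 2\le m\le M),$$
*then for $0\le t\le T$,*
$$\|\Pi_{\ge\Lambda_0}u(t)\|_s\le C_s\Big(\|u(0)\|_s+\Lambda_0^{-1/2}\|u(t)\|_s+(1+T)\Lambda_0^{2-M}\Big).$$

### Step 1. Coefficients

Let $\mathcal A$ be the algebra of germs at $0$ of smooth maps $g:H^d\to C^0(\mathbb T)$ that commute with translations, where $d$ may depend on $g$. Differentiating $g(v(\cdot+a))=g(v)(\cdot+a)$ in $a$ shows that, for $v\in H^{d+m}$, the derivative $\partial_x^mg(v)$ is a finite sum of terms
$$d^pg(v)[\partial_x^{m_1}v,\dots,\partial_x^{m_p}v],\qquad m_1+\dots+m_p=m. \tag{11}$$
So $\mathcal A$ is closed under $\partial_x$. It is also closed under taking means, taking zero-mean primitives $\partial_x^{-1}$, composing with smooth functions, and the operation $g\mapsto\dot g:=dg(v)X(v)$.

Write $dX(v)h=i\sum_{k=0}^2(a_k\partial_x^kh+b_k\partial_x^k\bar h)$. Then $a_k,b_k\in\mathcal A$, and $a_2=1+\partial_{z_2}f$ is real in both settings. On $\vec h=(h,\bar h)^T$ this operator acts as
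$$\mathcal L=\sum_kA_k\partial_x^k,\qquad A_k=i\begin{pmatrix}a_k&b_k\\-\bar b_k&-\bar a_k\end{pmatrix}.$$
Its transpose on row vectors is $\mathcal L'\psi=\sum_k(-\partial_x)^k(\psi A_k)$. Put
$$\lambda=\sqrt{a_2^2-|b_2|^2},\qquad\kappa=\frac{b_2}{a_2+\lambda},\qquad\ell_+=(1,\kappa),\qquad\ell_-=(\bar\kappa,1),$$
$$\nu=\Big(\int\lambda^{-1/2}\Big)^{-2},\qquad\phi=x+\partial_x^{-1}\big(\sqrt{\nu/\lambda}-1\big).$$
Then $\ell_\pm A_2=\pm i\lambda\ell_\pm$ and $\lambda\phi_x^2=\nu$.

### Step 2. A WKB series

We solve
$$\dot\psi+\mathcal L'\psi=\mu\psi \tag{12}$$
with formal series $\psi=e^{-in\phi}\sum_{m\ge0}n^{-m}\alpha_m$ and $\mu=\sum_{m\ge0}n^{2-m}\mu_m$. The coefficients lie in $\mathcal A$, and the $\mu_m$ do not depend on $x$. The equation at order $n^{2-m}$ is
$$-\alpha_m(\phi_x^2A_2+\mu_0)+\mathcal T\alpha_{m-1}+\dot\alpha_{m-2}+\mathcal L'\alpha_{m-2}=\sum_{p=1}^m\mu_p\alpha_{m-p},$$
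where $\alpha_{-1}=\alpha_{-2}=0$ and
$$\mathcal T\alpha=-i\big[\dot\phi\,\alpha+2\phi_x(\alpha A_2)_x+\phi_{xx}\alpha A_2-\phi_x\alpha A_1\big].$$

Take $\mu_0=-i\nu$ and write $\alpha_m=\xi_m\ell_++\eta_m\ell_-$. The first term of the equation equals $2i\nu\eta_m\ell_-$. So the $\ell_-$ component gives $\eta_0=0$ and determines $\eta_m$ from the coefficients of lower index.

Let $\tau$ be the $\ell_+$ component of $\mathcal T\ell_+$. The $\ell_+$ component of the equation is
$$\frac{2\nu}{\phi_x}\partial_x\xi_{m-1}+(\tau-\mu_1)\xi_{m-1}=\begin{cases}0,&m=1,\\\mu_m\xi_0+h_m,&m\ge2.\end{cases}$$
Here $h_m\in\mathcal A$ depends only on $\alpha_0,\dots,\alpha_{m-2}$, $\eta_{m-1}$ and $\mu_1,\dots,\mu_{m-1}$. Under the normalizations $\int\log\xi_0=0$ and $\int\xi_m/\xi_0=0$ for $m\ge1$, the unique solution is
$$\mu_1=\int\phi_x\tau,\qquad\xi_0=\exp\partial_x^{-1}\frac{\phi_x(\mu_1-\tau)}{2\nu},$$
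$$\mu_m=-\int\frac{\phi_xh_m}{\xi_0},\qquad\xi_{m-1}=\xi_0\,\partial_x^{-1}\frac{\phi_x(\mu_m+h_m/\xi_0)}{2\nu}\qquad(m\ge2).$$

### Step 3. The growth rates

*Each $G_m:=\operatorname{Re}\mu_m$ is an odd functional.* Translation invariance holds by construction.

Under $v\mapsto e^{i\theta}v$, the $a_k$ are unchanged and the $b_k$ are multiplied by $e^{2i\theta}$. So the pair $\psi(e^{i\theta}v)\operatorname{diag}(1,e^{-2i\theta})$, $\mu(e^{i\theta}v)$ is again a normalized solution of (12), with the same $\phi$ and $\mu_0$. By uniqueness, $\mu_m$ is gauge invariant.

Next put $g^*(v)(x)=\overline{g(Sv)(-x)}$, entrywise for vectors and matrices. This operation anticommutes with $\partial_x$ and with the dot. By (R), $A_k^*=-(-1)^kA_k$, $\phi^*=-\phi$ and $\ell_\pm^*=\ell_\pm$. So $(\psi^*,-\mu^*)$ is a normalized solution of (12). Hence $\mu_m^*=-\mu_m$, and in particular $G_m\circ S=-G_m$.

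*The two leading growth rates vanish on the phase space.* Clearly $G_0=0$. The $\ell_+$ component of a row vector is its product with $(1-|\kappa|^2)^{-1}(1,-\bar\kappa)^T$. Using $\lambda\phi_x^2=\nu$ and $1-|\kappa|^2=2\lambda/(a_2+\lambda)$, we find
$$\operatorname{Re}(\phi_x\tau)=\nu\,\partial_x\log\big(\lambda^{3/2}(1-|\kappa|^2)\big)-\nu\,\frac{\operatorname{Re}(a_2a_1-\bar b_2b_1)}{\lambda^2}.$$
In (E), the last fraction is odd in $x$ when $v$ is even. In (H), differentiating the formula for $f$ gives $\operatorname{Re}a_1=\partial_xa_2$ and $b_1=\partial_xb_2$, so the fraction equals $\partial_x\log\lambda$. In both cases $G_1(v)=0$.

### Step 4. Oscillatory integrals

Let $\psi_n=e^{-in\phi}\alpha^{(n)}$ and $\mu^{(n)}$ be the two series truncated at $m=M$. Choose $d$ so that all their coefficients, and those of the residual in (12), are smooth near $0\in H^d$. Fix $\Lambda\in\{\Lambda_0,2\Lambda_0,4\Lambda_0,\dots\}$ and put
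$$L=\Lambda^{3/4},\qquad v=\Pi_{\le L}u,\qquad h=u-v,$$
$$\mathcal N=\{n\in\mathbb Z:\Lambda/2\le|n|\le4\Lambda\},\qquad\vartheta_\Lambda=\|\Pi_{>\Lambda/4}u\|_0\le C\Lambda^{-s}.$$
Call a function $g$ *slow* if $\|\partial_x^mg\|_\infty\le CL^m$ for $m\le m_*:=\lceil4(s+M+3)\rceil$. For the finitely many $g\in\mathcal A$ that occur, (11) and its derivative in $v$ show that $g(v)$ and $dg(v)v_t$ are slow, provided $\epsilon_s$ is small. We may also assume $|\phi_x-1|\le1/4$.

Suppose the larger of $|j|,|n|$ is at least $\Lambda/2$ and at least twice the smaller. Then $|j\pm n\phi_x|\ge\frac14\max(|j|,|n|)$. Integrating by parts $m_*$ times gives, for slow $g$,
$$\Big|\int e^{i(jx\pm n\phi)}g\Big|\le C\max(|j|,|n|)^{-s-M-3}. \tag{13}$$
In particular, for $n\in\mathcal N$ and a slow row vector $g$,
$$\int e^{-in\phi}g\,\vec h=\int e^{-in\phi}g\,\Pi_{>\Lambda/4}\vec u+O(\Lambda^{-s-M-2}). \tag{14}$$

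### Step 5. Evolution of the WKB coefficients

For $n\in\mathcal N$ put $\chi_n=\int\psi_n(v)\vec h$. We have
$$h_t=dX(v)h+(X(v)-v_t)+\mathcal Q,$$
where $\mathcal Q$ is the quadratic Taylor remainder of $X$ at $v$. The function $X(v)-v_t$ is slow. Since $v_t=\Pi_{\le L}X(u)$,
$$\|X(v)-v_t\|_d\le CL^{d+2-s}\le C\Lambda^{-M},\qquad\|\mathcal Q\|_{L^1}\le C\|h\|_2^2\le CL^{4-2s}\le C\Lambda^{1-M-s}.$$

Write $\partial_t[\psi_n(v)]+\mathcal L'\psi_n-\mu^{(n)}\psi_n=e^{-in\phi}\mathcal E_n$. The amplitude $\mathcal E_n$ is the sum of the WKB residual, which is $O(|n|^{1-M})$, and the term
$$(d\alpha^{(n)}-in\,\alpha^{(n)}d\phi)[v_t-X(v)].$$
Hence $\|\mathcal E_n\|_\infty\le C\Lambda^{1-M}$, and $\mathcal E_n/n$ is slow.

Now differentiate $\chi_n$. Apply (14) to the term containing $\mathcal E_n$, and (13) with $j=0$ to the pairing of $\psi_n$ with $X(v)-v_t$. This gives
$$|\dot\chi_n-\mu^{(n)}(v)\chi_n|\le C\Lambda^{1-M-s}.$$
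By Step 3, $\operatorname{Re}\mu^{(n)}(v)=\sum_{m=2}^Mn^{2-m}G_m(v)$. Also, $|G_m(v)-G_m(u)|\le C\Lambda^{-M}$. So the integral of $\operatorname{Re}\mu^{(n)}(v)$ over any subinterval of $[0,T]$ is bounded by a constant. Duhamel's formula yields
$$\|\chi(t)\|_{\ell^2(\mathcal N)}\le C\|\chi(0)\|_{\ell^2(\mathcal N)}+CT\Lambda^{2-M-s}. \tag{15}$$

### Step 6. Comparison with Fourier norms

For $n\in\mathbb Z$ put $\chi_n^0=\int e^{-in\phi}\alpha_0\vec h$. Since $n(\alpha^{(n)}-\alpha_0)$ is slow, (14) gives
$$\|\chi-\chi^0\|_{\ell^2(\mathcal N)}\le C\Lambda^{-1/2}\vartheta_\Lambda+C\Lambda^{-s-M}.$$
The functions $e^{in\phi}$ form an orthonormal basis of $L^2(\phi_x\,dx/2\pi)$. By (14) and Bessel's inequality,
$$\|\chi\|_{\ell^2(\mathcal N)}\le C\vartheta_\Lambda+C\Lambda^{-s-M}. \tag{16}$$

Conversely, let $g=\phi_x^{-1}\xi_0(h+\kappa\bar h)=\sum_n\chi^0_ne^{in\phi}$. Then
$$h=\frac{\phi_x}{1-|\kappa|^2}\Big(\frac g{\xi_0}-\kappa\frac{\bar g}{\bar\xi_0}\Big),$$
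and the coefficients of $g$ and $\bar g$ are slow. By (13), the terms with $n\notin\mathcal N$ contribute $O(\Lambda^{-s-M})$ in $L^2$ to the frequencies $\Lambda\le|j|<2\Lambda$. Therefore
$$\|\Pi_{[\Lambda,2\Lambda)}u\|_0\le C\|\chi\|_{\ell^2(\mathcal N)}+C\Lambda^{-1/2}\vartheta_\Lambda+C\Lambda^{-s-M}. \tag{17}$$

Combine (17) at time $t$, (15), and (16) at time $0$. Multiply by $\Lambda^s$ and take the $\ell^2$ norm over $\Lambda$. Since $\sum_\Lambda\Lambda^{2s}\vartheta_\Lambda^2\le C\|u\|_s^2$, Proposition 6 follows. ∎

## 6. Proof of Theorem 1(a)

The number $\delta$ depends only on $N$. Choose $M$ with $\delta(M-2)/2\ge N+2$, and take $d$ and $G_2,\dots,G_M$ from Proposition 6. Then choose $s_0$ so large that Propositions 4 and 6 and local well-posedness apply. For $s\ge s_0$ put $C_0=C_s+4$ and $\Lambda_0=\sqrt J$.

Let $u^0\in\mathcal G_\varepsilon$, and suppose that $\|u\|_s\le C_0\varepsilon$ on $[0,T]$, with $T\le\varepsilon^{-N}$. Proposition 4 gives
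$$\|\Pi_{\le\Lambda_0}u(t)\|_s\le\varepsilon+CJ\gamma^{10}\varepsilon\le2\varepsilon .$$
It also gives the bounds on $\int_0^tG_m(u)\,dt'$ required in Proposition 6. Hence
$$\|\Pi_{\ge\Lambda_0}u(t)\|_s\le C_s\big(\varepsilon+C_0\varepsilon^{1+\delta/4}+2\varepsilon^2\big)\le(C_s+1)\varepsilon .$$
Thus $\|u\|_s\le(C_0-1)\varepsilon$ on $[0,T]$. By continuity and local well-posedness, the solution exists and obeys this bound up to time $\varepsilon^{-N}$.

For $|j|\le J$, Proposition 4 gives $\big||u_j(t)|-|u_j^0|\big|\le\gamma^2\varepsilon^2$. For $|j|>J$, both moduli are at most $C_0\varepsilon J^{-s}\le\varepsilon^2$. Negative times follow because $Su(-t)$ solves (1) and $\mathcal G_\varepsilon$ is $S$-invariant. ∎

## 7. Proof of Theorem 2

Here $M$ is again the number of parameters, and
$$\lambda_j=-j^2+\sum_{i=1}^Mm_i\langle j\rangle^{-2i-1},\qquad j\ge0.$$

In [FI2] (numbering of the arXiv version), the restriction $N\le M$ is used only to establish the nonresonance estimate, Proposition 5.5. That estimate enters through Lemmas 5.6 and 5.8(iv), for combinations of at most $N+1$ frequencies. Thus their proof gives the conclusion of their Theorem 1.1 for $N$, for every $\vec m$ that admits $\gamma_0,N_0>0$ with
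$$\Big|\sum_jk_j\lambda_j\Big|\ge\gamma_0\,n(k)^{-N_0}\quad\text{whenever }0<|k|\le N+1. \tag{18}$$
Here $k$ ranges over finitely supported integer sequences, and $n(k)=\max\{\langle j\rangle:k_j\ne0\}$. It therefore suffices to prove (18) for $0<|k|\le K_M$ and almost every $\vec m$. Put $a_i(k)=\sum_jk_j\langle j\rangle^{-2i-1}$.

**Lemma 7.** *If $k\ne0$ and $a_1(k)=\dots=a_M(k)=0$, then $|k|>K_M$.*

*Proof.* Write $1+j^2=Dy^2$ with $D$ squarefree and $y\geq1$. Then $\langle j\rangle^{-2i-1}\in\mathbb Q\sqrt D$. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So we may assume that all $j\in\operatorname{supp}k$ have the same $D$. The support has at least two points, and $D=1$ allows only $j=0$. Hence $D\ge2$ and all these $j$ are positive.

Let $j<j'$ be two such indices, with corresponding $y,y'$. The quotient
$$\frac{j'+y'\sqrt D}{j+y\sqrt D}=A+B\sqrt D$$
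is a unit of $\mathbb Z[\sqrt D]$ of norm $1$, and it is larger than $1$. So $A\ge2$ and $B\ge1$. The value $A=2$ forces $D=3$, which is impossible because $3\nmid1+j^2$. Hence $A\ge3$ and $B\sqrt D\ge\sqrt8$. Since $j/y\ge\sqrt{D/2}$, we get $y'/y=A+Bj/y\ge5$.

List the numbers $\langle j\rangle^{-2}$, $j\in\operatorname{supp}k$, as $x_1>\dots>x_p$, and relabel the entries of $k$ accordingly. Then $x_{l+1}\le x_l/25$. By hypothesis, $\sum_lk_lx_l^{3/2}Q(x_l)=0$ for every polynomial $Q$ of degree less than $M$.

If $p\le M$, the choice $Q=\prod_{l=2}^p(x-x_l)$ gives $k_1=0$, a contradiction. So $p>M$, and the choice $Q=\prod_{l=2}^M(x-x_l)$ gives
$$x_1^{3/2}\prod_{l=2}^M(x_1-x_l)\le(|k|-1)\,x_{M+1}^{3/2}\prod_{l=2}^Mx_l .$$
Hence $|k|-1\ge125^M\prod_{l=1}^{M-1}(25^l-1)=K_M$. ∎

Now let $0<|k|\le K_M$. By Lemma 7, some $a_i(k)$ is nonzero. Its product with $\prod_{j\in\operatorname{supp}k}(1+j^2)^{i+1}$ is a nonzero algebraic integer of degree at most $2^{K_M}$. Its conjugates are bounded by $Cn(k)^C$, with $C=C(M)$, and its norm has modulus at least $1$. After enlarging $C$, it follows that $|a_i(k)|\ge C^{-1}n(k)^{-C}$.

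The function $\sum k_j\lambda_j$ is affine in $m_i$ with slope $a_i(k)$. So the set of $\vec m$ for which the inequality in (18) fails for this $k$ has measure at most $2C\gamma_0n(k)^{C-N_0}$. For large $N_0$, the sum of these measures over $0<|k|\le K_M$ is $O(\gamma_0)$. Letting $\gamma_0\to0$ proves Theorem 2. ∎

For fixed $M$, (18) cannot hold for all $N$. Indeed, $M+2$ solutions of $j^2+1=2y^2$ support a nonzero integer solution $k$ of the $M+1$ rational equations $\sum j^2k_j=0$ and $\sqrt2\,a_i(k)=0$. This is an exact resonance for every $\vec m$.
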